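# Definability and Purity of State Threads with Higher-order Store

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ST monad adds mutable references to a pure language, and the type of `runST` is meant to keep the language pure. In its strong form, that all contextual equivalences are preserved, this claim has been proved only for a simply typed call-by-value language. We prove it for System F with recursive types, under both call-by-value and call-by-name.

The proof shows that the strict ST monad is definable. Its interface has a well-typed implementation in the pure language, without coercions or dynamic types. The implementation has no heap. A reference solves a recursive equation of the kind used for Kripke worlds, and the contents of a cell are recovered by replaying stored code.

## 1. Introduction

Haskell's ST monad lets a pure program use a private heap. Cells can be allocated at any type and can hold functions and stateful computations, so the store is higher-order. Launchbury and Peyton Jones [6] argued that the type

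$$\mathsf{runST}:\forall a.\,(\forall s.\,\mathsf{ST}\ s\ a)\to a$$

hides this heap so well that the language remains pure. The strongest reading of their claim is *full abstraction*: if no pure context distinguishes two pure programs, then neither does a context that uses ST.

The claim has been approached in stages. Moggi and Sabry [8] proved type safety. Timany et al. [13] gave a logical relation for a polymorphic call-by-value language and derived a number of particular equivalences. Jacobs, Devriese and Timany [4] proved full abstraction for a simply typed call-by-value language with recursive types. To our knowledge the problem has remained open for polymorphic languages and for non-strict ones, although Haskell is both.

The obstacle is the type of the heap. One would like to make a context pure by passing the heap around. But the heap holds values of unboundedly many types, and some of these are abstract types that come into scope after the thread has started. System F has no usable universal type in which to embed them [3]. Existing encodings therefore leave the language. Pottier's store-passing translation [10] uses recursive kinds, and the implementation of ST by van der Ploeg et al. [9] rests on an unchecked coercion.

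Our construction resembles the treatment of higher-order store by Schwinghammer, Birkedal, Reus and Yang [11], which builds on [2]. There, a world is itself a world-indexed predicate, $W\cong\frac12\cdot(W\to\mathit{UAdm})$. Stored code is described by recursively defined assertions, and a notion of rank keeps the recursion under control. We solve a similar equation in the programming language, separately for each cell: a reference is a reference-indexed computation. Then no type has to describe the heap as a whole.

Our contributions are:

1. an implementation of the ST interface in System F with recursive types;
2. a proof of its correctness, for arbitrary and possibly nested threads, using a recursively defined Kripke assertion about the code stored in references;
3. full abstraction for ST in the presence of polymorphism, under call-by-value and call-by-name.

We treat *strict* state threads, as in Haskell's `Control.Monad.ST`. The implementation is extremely slow, and its interest lies in what it proves.

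**Outline.** Section 2 introduces the languages. Section 3 explains why a simple form of replay fails and presents the implementation, which is proved correct in Section 4. Section 5 derives purity. The conclusion discusses related work and the limits of the result.

## 2. Syntax of Programs and State Threads

### 2.1. Programming language

Let $\mathsf F$ be System F with unit, products, sums and iso-recursive types:

$$A,B::=a\mid 1\mid A\times B\mid A+B\mid A\to B\mid\forall a.A\mid\mu a.A .$$

Terms and typing rules are standard. We omit type annotations but keep type abstraction $\Lambda.M$, which is a value, and type application $M\,\_$. Evaluation is deterministic, proceeds from left to right, and does not go under binders.

We treat both evaluation strategies at once. An *argument* is a value or variable under call-by-value, and any term under call-by-name. The letters $P,Q$ range over arguments. A constructor applied to arguments is a value.

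Recursive types provide natural numbers, lists, recursive functions, and a divergent term $\Omega$ of every type. We write $A?$ for $1+A$, with constructors $\mathsf{none}$ and $\mathsf{some}$.

### 2.2. State threads

The language $\mathsf{F_{ST}}$ extends $\mathsf F$ with type constructors $\mathsf{ST}$ and $\mathsf{Ref}$ and the constants of Figure 1. Each constant stands for the closure of the run-time form next to it. For example, $\mathsf{bind}$ is $\Lambda.\Lambda.\Lambda.\lambda m.\lambda f.\,\mathsf{bnd}(m,f)$.

The forms $\mathsf{ret}$, $\mathsf{bnd}$, $\mathsf{alc}$ and $\mathsf{swp}$ are values, and so are *locations* $\rho.i$, where $\rho$ is a region name and $i$ a number. A running thread $\rho\langle u,H,K,M\rangle$ consists of a region, a clock $u$, a heap $H$, a stack $K$ of arguments, and a current action $M$. Evaluation contexts are extended by

$$\mathsf{nm}(E),\qquad \rho\langle u,H,K,E\rangle,\qquad \rho\langle u,H,K,\mathsf{swp}(E,Q)\rangle .$$

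```
return : ∀s a.   a → ST s a                          ret(P)
bind   : ∀s a b. ST s a → (a → ST s b) → ST s b      bnd(P,Q)
alloc  : ∀s a.   ST s (Ref s a)                      alc
swap   : ∀s a.   Ref s a → a? → ST s (a?)            swp(P,Q)
name   : ∀s a.   Ref s a → Nat                       nm(M)
runST  : ∀a.     (∀s. ST s a) → a                    go(P)

nm(ρ.i)                  →  i
go(P)                    →  ρ⟨0, ∅, ε, P _⟩          (ρ not used before)
ρ⟨u, H, K, bnd(P,Q)⟩     →  ρ⟨u, H, Q::K, P⟩
ρ⟨u, H, Q::K, ret(P)⟩    →  ρ⟨u, H, K, Q P⟩
ρ⟨u, H, ε, ret(P)⟩       →  P
ρ⟨u, H, K, alc⟩          →  ρ⟨u+1, H[u ↦ none], K, ret(ρ.u)⟩
ρ⟨u, H, K, swp(ρ.i,Q)⟩   →  ρ⟨u+1, H[i ↦ Q], K, ret(H(i))⟩
```

*Figure 1. Interface and reduction rules of state threads.*

Thus `alloc` creates an empty cell, named by its time of creation, and `swap` exchanges the contents of a cell.

**Example 2.1** (The usual operations). The familiar interface is obtained as follows, with `>>=` for `bind` and `>>` when the result is ignored.

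```
new v     = alloc >>= λr. swap r (some v) >> return r
write r v = swap r (some v) >> return ()
read r    = swap r none >>= λo. case o of
              some v ⇒ swap r (some v) >> return v
              none   ⇒ Ω
r == r'   = (name r = name r')
```

Between two of these operations, a cell with contents $P$ holds $\mathsf{some}\ P$. Our results therefore apply to the usual interface as well.

**Lemma 2.2** (Safety). *A closed well-typed term of $\mathsf{F_{ST}}$ either reduces to a value or has an infinite reduction sequence.*

The proof is standard and is given in Appendix A.

For terms with the same typing, we write $M\simeq_{\mathsf F}N$ if $C[M]$ and $C[N]$ both terminate or both diverge, for every $\mathsf F$-context $C$ that makes them closed terms of type $1$. The relation $\simeq_{\mathsf{ST}}$ is defined in the same way with $\mathsf{F_{ST}}$-contexts.

## 3. An Implementation of Higher-order Store

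### 3.1. References as stored code

We use continuation-passing style with answer type $s$. An allocation at type $a$ then receives a continuation $k:\mathsf{Ref}\ s\ a\to\mathsf{Comp}\ s$, where $\mathsf{Comp}\ s$ is the type of the remaining computation. We store $k$ in the reference that is passed to $k$. This calls for a type satisfying

$$\mathsf{Ref}\ s\ a\;\cong\;(\mathsf{Ref}\ s\ a\to\mathsf{Comp}\ s)\times\cdots,$$

which is the equation for worlds, with computations in place of predicates.

Anyone who holds a reference can now restart the thread from the moment of its allocation, passing a different reference of the same type. We call that reference a *probe*. It contains a *handler*, which is to be called at a chosen time with the operand and the continuation of the swap at that time.

Suppose a swap needs the value stored by the previous swap on its cell. It restarts the thread with a probe whose handler sends that value to the waiting continuation. The value never passes through a type that is ignorant of $a$. The thread only has to keep a log saying which cell was used at which time.

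### 3.2. Copies of references

A replay allocates new copies of all younger references. For this reason the method just described is not yet correct.

**Example 3.1** (A probe that is missed). Consider a thread with the following operations.

```
0:  q ← alloc
1:  r ← alloc
2:  swap q (some (swap r (some x) >> return ()))
3:  some act ← swap q none
4:  act
5:  y ← swap r none
```

To answer operation 5, we restart from time 1 with a probe for `r` and wait for time 4. Operation 3 of this replay needs a second replay, from time 0, which allocates another copy of `r`. The action obtained in this way acts on that copy, so the probe is not called at time 4.

The value offered to the copy cannot be used instead. The type of `x` may be an abstract type opened after time 0, and then the two replays have opened it separately.

There is another way to get past operation 3. At time 2 of the first replay we hold an action that contains the probe. We can keep this *value* and use a replay of `q` to fetch a *continuation* for time 3. The probe is then called at time 4.

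So at every swap a replay has two options. It can *stay* with its continuation and fetch the value stored by the previous swap on the cell. Or it can *hop*, keeping its value and fetching the continuation of the next swap on the cell. The implementation tries both, by backtracking.

### 3.3. The implementation

Figure 2 gives the implementation. A state $(u,L,m,n)$ consists of the time, the log, a mode, and a counter that supplies identifiers for probes. Entry $L_u$ of the log is the cell used at time $u$. In mode $\mathsf{seek}(t,j,f)$ we are replaying up to time $t$, hoping to meet the probe with identifier $j$, and $f$ is called if we do not.

A reference $\langle i,k_0,j,h\rangle$ consists of a cell name, a stored continuation, an identifier and a handler. We put $h_0=\lambda v\,k\,n.\,\Omega$ and $f_0=\lambda n.\,\Omega$.

```
Mode s  = main + seek(Nat × Nat × (Nat → s))
Comp s  = Nat × List Nat × Mode s × Nat → s
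Hnd s a = a? → (a? → Comp s) → Nat → s
Ref s a = μR. Nat × (R → Comp s) × Nat × Hnd s a
ST s a  = (a → Comp s) → Comp s

Below, r is ⟨i, k₀, j, h⟩.

(1) Alloc k (u,L,m,n) = k ⟨u,k,0,h₀⟩ (u+1,L',m,n)
      where L' = L·u if m = main, and L' = L otherwise

(2) Swap r v k (u,L,main,n) = Stay r k u (L·i) main n

(3) Swap r v k (t,L,seek(t,j',f),n) = if j = j' then h v k n else f n

(4) Swap r v k (u,L,seek(t,j',f),n) = Stay r k u L seek(t,j',f') n    (u < t)
      where, if u' is least with u < u' < t and L[u'] = i,
        f' = λn₁. Reach r u' L (λv' k' n₂. k' v (u'+1,L,seek(t,j',f),n₂)) n₁
      and f' = f if there is no such u'

(5) Stay r k u L m n = if p = i then k none (u+1,L,m,n)
                       else Reach r p L (λv' k' n₁. k v' (u+1,L,m,n₁)) n
      where p is greatest with p < u and L[p] = i

(6) Reach r t L h' n = k₀ ⟨i,k₀,n,h'⟩ (i+1,L,seek(t,n,f₀),n+1)

⟦ret(P)⟧   = λk. k ⟦P⟧
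⟦bnd(P,Q)⟧ = λk. ⟦P⟧ (λx. ⟦Q⟧ x k)
⟦alc⟧      = λk σ. Alloc k σ
⟦swp(P,Q)⟧ = λk σ. case unfold ⟦P⟧ of (i,k₀,j,h) ⇒ Swap ⟨i,k₀,j,h⟩ ⟦Q⟧ k σ
⟦nm(M)⟧    = π₁ (unfold ⟦M⟧)
⟦go(P)⟧    = (λm. m _ (λx σ. x) (0,[],main,1)) ⟦P⟧
```

*Figure 2. State threads in the pure language.*

Equations (1)–(6) define terms of $\mathsf F$, with $\Omega$ in the cases not listed. Logs are stored in reverse, so $u+1$ and $L\cdot i$ are constructor applications. The numbers $p$ and $u'$ are computed in continuation-passing style and passed on as numerals. Hence, under either strategy, a left-hand side with canonical first-order data reduces in one or more steps to the selected branch of the right-hand side.

The translation $\llbracket-\rrbracket$ is homomorphic on the constructs of $\mathsf F$. On a source program it just replaces $\mathsf{ST}$ and $\mathsf{Ref}$ by the types of Figure 2, and each constant by a closed term.

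**Proposition 3.2** (Typing). *If $\Gamma\vdash M:A$ in $\mathsf{F_{ST}}$, then $\llbracket\Gamma\rrbracket\vdash\llbracket M\rrbracket:\llbracket A\rrbracket$ in $\mathsf F$. The translation is the identity on types and terms of $\mathsf F$.*

*Proof.* For fixed $s$ and $a$, equations (1)–(6) are typed by

```
Alloc : (Ref s a → Comp s) → Comp s
Swap  : Ref s a → a? → (a? → Comp s) → Comp s
Stay  : Ref s a → (a? → Comp s) → Nat → List Nat → Mode s → Nat → s
Reach : Ref s a → Nat → List Nat → Hnd s a → Nat → s
```

In particular, the handler in (3) comes from $r$ itself, so it accepts $v$ and $k$. In $\mathsf{runST}$ the variable $s$ is instantiated with the result type $a$. Thus each constant translates to a term of its translated type, and the claim follows by induction on typing derivations. ∎

**Theorem 3.3** (Adequacy). *A closed well-typed term $M$ of $\mathsf{F_{ST}}$ terminates if and only if $\llbracket M\rrbracket$ terminates. At a sum type, the two results have the same outer constructor.*

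The next section proves this theorem.

## 4. Correctness of Replay

### 4.1. Overview of the technical development

A replay does not reproduce the original computation exactly. It reproduces it up to the choice of a copy for each occurrence of a location. We record these choices by *decorating* source terms.

A copy is *valid* if its stored code is a decorated version of the right source continuation, again with valid copies. This is a recursive assertion about stored code. It is indexed by a world, which lists the handlers created so far, and it is preserved when the world grows.

The main lemma says that `Reach` always calls its handler with valid data. The search terminates by induction on time. It succeeds because the occurrence of a location used by a swap can be traced back to its allocation along a single path, and the search tries that path.

In this section translated terms are regarded as untyped.

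### 4.2. Decorations and ancestors

Call a term *quiet* if it contains no running thread. If we mark the occurrences of locations in a quiet term $M$, the marks are carried along any reduction $M\to^*N$, including through heaps and stacks. Each occurrence in $N$ whose region was not created during the reduction comes from exactly one occurrence in $M$, its *ancestor*. This is the usual tracking of origins in rewriting [1].

A *decoration* attaches to each occurrence of a location $\rho.i$ a closed value $\langle i,k,j,h\rangle$ of $\mathsf F$. Different occurrences of one location may carry different values. We translate a decorated occurrence to its value, and stacks by

$$\llbracket\varepsilon\rrbracket=\lambda x\,\sigma.\,x,\qquad \llbracket Q::K\rrbracket=\lambda x.\,\llbracket Q\rrbracket\,x\,\llbracket K\rrbracket .$$

On decorated quiet terms the translation commutes with substitution. It preserves values, arguments and evaluation contexts.

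**Definition 4.1** (Simulated reduction). A reduction $M\to^*N$ between closed quiet terms is *simulated* if, for every decoration of $M$, there is a decoration of $N$ such that:

- $\llbracket M\rrbracket\to^*\llbracket N\rrbracket$, with at least one step if the given reduction is nonempty;
- every occurrence in $N$ that has an ancestor carries the value of its ancestor.

Simulated reductions compose. We will show that all reductions between closed quiet terms are simulated.

### 4.3. Threads and segments

Until the end of Section 4.6, fix a decorated closed quiet argument $P_0$ and the thread started by $\mathsf{go}(P_0)$, with region $\rho$. Its *operations* are its own allocation and swap steps, numbered by its clock. If operation $u$ takes place, write:

- $K_u$ for the stack at that time;
- $c_u$ for the cell concerned;
- $Q_u$ for the argument stored, if the operation is a swap;
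- $R_u$ for the result.

For a swap, let $\mathrm{prev}(u)$ be the last earlier operation on the same cell. Figure 1 gives

$$R_u=\begin{cases}\rho.u&\text{if $u$ is an allocation,}\\ \mathsf{none}&\text{if $u$ is a swap and }\mathrm{prev}(u)=c_u,\\ Q_{\mathrm{prev}(u)}&\text{otherwise.}\end{cases}\tag{7}$$

The operations cut the run into *segments*, which do not use the thread's heap. Listing only the stack and the action, the segments start from

$$S_0=(\varepsilon,\,P_0\,\_),\qquad S_{u+1}=(K_u,\,\mathsf{ret}(R_u)).$$

If segment $u$ ends, it either returns the result of the thread or reaches operation $u$. In the second case its final state $O_u$ is $(K_u,\mathsf{alc})$ or $(K_u,\mathsf{swp}(\rho.c_u,Q_u))$.

A segment consists of $\mathsf{bnd}$ and $\mathsf{ret}$ steps and of *subevaluations*. These reduce a quiet term, either the current action or the first operand of $\mathsf{swp}$, to a value. Nested threads run inside subevaluations. Ancestors are defined for segments as before.

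We make the following assumption, which is discharged in Section 4.7.

> **(∗)** All finished subevaluations of the thread are simulated.

Put $\llbracket S_0\rrbracket=\llbracket P_0\,\_\rrbracket\,\llbracket\varepsilon\rrbracket$ and $\llbracket S_{u+1}\rrbracket=\llbracket K_u\rrbracket\,\llbracket R_u\rrbracket$.

**Lemma 4.2** (Segments). *Suppose that segment $u$ ends. For every decoration of $S_u$ and every closed value $\sigma$, the term $\llbracket S_u\rrbracket\,\sigma$ reduces in at least one step to*

$$\mathsf{Alloc}\ \llbracket K_u\rrbracket\ \sigma,\qquad\text{to}\qquad \mathsf{Swap}\ \llbracket\rho.c_u\rrbracket\ \llbracket Q_u\rrbracket\ \llbracket K_u\rrbracket\ \sigma,$$

*or to the translation of the result, according to how the segment ends. Occurrences with an ancestor in $S_u$ carry the value of that ancestor.*

*Proof.* Represent a state $(K,M)$ by $\llbracket M\rrbracket\,\llbracket K\rrbracket\,\sigma$. Here $\llbracket M\rrbracket$ is in evaluation position, so (∗) covers the subevaluations of actions. The $\mathsf{bnd}$ and $\mathsf{ret}$ steps are matched by

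$$\llbracket\mathsf{bnd}(P,Q)\rrbracket\llbracket K\rrbracket\to\llbracket P\rrbracket\llbracket Q::K\rrbracket,\qquad \llbracket\mathsf{ret}(P)\rrbracket\llbracket K\rrbracket\to\llbracket K\rrbracket\llbracket P\rrbracket,$$

$$\llbracket Q::K\rrbracket\llbracket P\rrbracket\to\llbracket Q\,P\rrbracket\llbracket K\rrbracket,\qquad \llbracket\varepsilon\rrbracket\llbracket P\rrbracket\,\sigma\to^2\llbracket P\rrbracket .$$

For $\mathsf{alc}$, two $\beta$-steps reach $\mathsf{Alloc}$. For $\mathsf{swp}$, two $\beta$-steps put the first operand in evaluation position. There (∗) applies again, and the case analysis then reaches $\mathsf{Swap}$. ∎

### 4.4. Worlds and valid references

The states of the thread contain three kinds of location. *Own* locations have region $\rho$. *Outer* locations already occur in $P_0$. *Inner* locations were created by nested threads that have finished. Every outer occurrence descends from an occurrence in $P_0$, whose decoration we call its *original value*.

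A *world* is a finite list $w=(w(0),\dots,w(|w|-1))$ of closed values with $w(0)=h_0$. We write $w'\sqsupseteq w$ if $w$ is a prefix of $w'$.

**Definition 4.3** (Validity). A *$w$-valid reference for cell $i$* is a value

$$\langle\, i,\ \llbracket K_i\rrbracket,\ j,\ w(j)\,\rangle$$

with $j<|w|$, where $K_i$ is translated under some $w$-valid decoration. A decoration of a state of the thread, or of part of one, is *$w$-valid* if:

- each occurrence of $\rho.i$ carries a $w$-valid reference for $i$;
- each outer occurrence carries its original value.

The definition is recursive. It has a unique solution because $K_i$ mentions only own locations of index less than $i$. In the terms of [11], it is contractive when the rank of a reference is its time of creation. Since that rank is an explicit number, Banach's theorem reduces here to induction.

By the same induction, validity in $w$ implies validity in every $w'\sqsupseteq w$. Also, Lemma 4.2 takes valid decorations to valid decorations, because own and outer occurrences always have ancestors. We use both facts without further comment.

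### 4.5. Trails

Let $t$ be the time of a swap, and let $i=c_t$. Take the occurrence of $\rho.i$ on which this swap acts, and pass to its ancestor in $S_t$.

By (7), an occurrence of $\rho.i$ in a state $S_{u+1}$ is of one of three kinds:

- it lies in $K_u$, and so is an occurrence in $O_u$;
- it lies in $R_u=Q_{\mathrm{prev}(u)}$, and so is an occurrence in $O_{\mathrm{prev}(u)}$;
- $u=i$, and it is the newly allocated location $R_i$.

In the first two cases, pass to the ancestor in $S_u$ or $S_{\mathrm{prev}(u)}$ and repeat. Times decrease and $S_0$ contains no own location, so the process ends in the third case.

Reading this forwards, we obtain times $i+1=u_1<\dots<u_m=t$ and a distinguished occurrence in each $S_{u_a}$ and $O_{u_a}$, the former being the ancestor of the latter. We call this the *trail* of $t$. At each $u=u_a<t$, one of two things happens.

- The trail *stays*. The distinguished occurrence of $O_u$ lies in $K_u$, and it is also the distinguished occurrence of $S_{u+1}$.
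- The trail *hops*. The distinguished occurrence of $O_u$ lies in $Q_u$, and the next operation $u'$ on cell $c_u$ satisfies $u'<t$. This occurrence, inside $R_{u'}=Q_u$, is the distinguished occurrence of $S_{u'+1}$.

The trail depends only on the source computation. We say that a decoration of $S_u$ *carries $j$* if $u$ is on the trail and the distinguished occurrence is decorated with a reference whose identifier is $j$.

### 4.6. Soundness of replay

Suppose that operations $0,\dots,T$ take place, and let $L=(c_0,\dots,c_T)$. For a swap time $t\le T$, consider the following specification of `Reach`.

> **Rep($t$).** For every world $w$, every $w$-valid reference $r$ for $c_t$, and every closed value $h$,
> $$\mathsf{Reach}\ r\ t\ L\ h\ |w|\ \to^+\ h\ \llbracket Q_t\rrbracket\ \llbracket K_t\rrbracket\ |w'|$$
> for some $w'\sqsupseteq w$ and some $w'$-valid decorations of $Q_t$ and $K_t$.

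**Lemma 4.4** (Stay). *Let $u\le T$ be a swap time, and assume* Rep($p$) *for all swap times $p<u$. Let $r$ be a $w$-valid reference for $c_u$, and let $K_u$ have a $w$-valid decoration. Then, for every mode $m$,*

$$\mathsf{Stay}\ r\ \llbracket K_u\rrbracket\ u\ L\ m\ |w|\ \to^+\ \llbracket S_{u+1}\rrbracket\ (u+1,L,m,|w'|)$$

*for some $w'\sqsupseteq w$ and some $w'$-valid decoration of $S_{u+1}$ that agrees with the given one on $K_u$.*

*Proof.* The number $p$ in (5) is $\mathrm{prev}(u)$. If $p=c_u$, then $R_u=\mathsf{none}$ and the claim is immediate. Otherwise $p$ is a swap time with $c_p=c_u$, and $R_u=Q_p$. By Rep($p$), the handler in (5) is called with a valid decoration of $Q_p$ and the new counter. It then reduces to the required term. ∎

**Lemma 4.5** (Replay). Rep($t$) *holds for every swap time $t\le T$.*

*Proof.* We use induction on $t$, so assume Rep for all smaller swap times. We first prove the following claim.

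> **Claim.** Let $u\le t$, let $w$ be a world with $j<|w|$, let $S_u$ have a $w$-valid decoration, and let $f$ be a closed value. Then, for some $w'\sqsupseteq w$, the term
> $$\llbracket S_u\rrbracket\ (u,L,\mathsf{seek}(t,j,f),|w|)$$
> reduces either to $w(j)\ \llbracket Q_t\rrbracket\ \llbracket K_t\rrbracket\ |w'|$ with $w'$-valid decorations (*success*), or to $f\ |w'|$ (*failure*). If the decoration carries $j$, it reduces to a success.

The proof is by induction on $t-u$. In each case we begin by applying Lemma 4.2, which reaches operation $u$ with a $w$-valid decoration of $O_u$. If the decoration of $S_u$ carries $j$, then the distinguished occurrence of $O_u$ has identifier $j$.

*Case $u=t$.* Equation (3) applies to a valid reference. If its identifier is $j$, then its handler is $w(j)$ by validity, and we have a success. Otherwise we have a failure. The distinguished occurrence of $O_t$ is the reference being swapped, so a decoration that carries $j$ gives a success.

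*Case $u<t$, an allocation.* Equation (1) passes $\langle u,\llbracket K_u\rrbracket,0,h_0\rangle$ to $\llbracket K_u\rrbracket$. This is a $w$-valid reference for $u$, so we reach a $w$-valid decoration of $S_{u+1}$. A trail cannot hop at an allocation. Hence, if the decoration of $S_u$ carries $j$, so does the new one. Apply the inner induction hypothesis.

*Case $u<t$, a swap.* Let $r$ be the reference being swapped. By (4) and Lemma 4.4 we reach

$$\llbracket S_{u+1}\rrbracket\ (u+1,L,\mathsf{seek}(t,j,f'),|w_1|)$$

with $w_1\sqsupseteq w$ and a $w_1$-valid decoration that is unchanged on $K_u$. By the inner induction hypothesis, this reduces to a success or to $f'\,|w_2|$ with $w_2\sqsupseteq w_1$. If the decoration of $S_u$ carries $j$ and the trail stays at $u$, then the decoration of $S_{u+1}$ carries $j$, and we obtain a success.

It remains to continue from $f'\,|w_2|$. If there is no operation on $c_u$ strictly between $u$ and $t$, then $f'=f$ and we have a failure. This is allowed, since the trail cannot hop at $u$.

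Otherwise let $u'$ be the first such operation. It is a swap, $u'<t$, and $R_{u'}=Q_u$. The reference $r$ is still valid in $w_2$, so Rep($u'$) applies to the call of `Reach` in $f'$. The handler of that call receives a valid decoration of $K_{u'}$ and reduces to

$$\llbracket K_{u'}\rrbracket\ \llbracket Q_u\rrbracket\ (u'+1,L,\mathsf{seek}(t,j,f),|w_3|)$$

for some $w_3\sqsupseteq w_2$. Here $Q_u$ has the decoration it had in $O_u$. This is a $w_3$-valid decoration of $S_{u'+1}$. It carries $j$ if the decoration of $S_u$ does and the trail hops at $u$. Since $u<u'+1\le t$, the inner induction hypothesis completes the proof of the claim.

To prove Rep($t$), let $r=\langle i,\llbracket K_i\rrbracket,j_0,w(j_0)\rangle$ with $i=c_t$. Put $j=|w|$, and let $w^+$ be $w$ extended by $h$. By (6), the call of `Reach` reduces to

$$\llbracket K_i\rrbracket\ \langle i,\llbracket K_i\rrbracket,j,h\rangle\ (i+1,L,\mathsf{seek}(t,j,f_0),|w^+|).$$

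This is a $w^+$-valid decoration of $S_{i+1}$. The trail starts at the newly allocated location, so the decoration carries $j$. The claim gives a success, and $w^+(j)=h$. ∎

**Lemma 4.6** (Main run). *If operations $0,\dots,u-1$ take place, then*

$$\llbracket\mathsf{go}(P_0)\rrbracket\ \to^+\ \llbracket S_u\rrbracket\ (u,(c_0,\dots,c_{u-1}),\mathsf{main},|w|)$$

*in more than $u$ steps, for some world $w$ and some $w$-valid decoration. If the thread returns $N$, then $\llbracket\mathsf{go}(P_0)\rrbracket\to^+\llbracket N\rrbracket$ under a decoration in which outer occurrences carry their original values.*

*Proof.* For $u=0$, take one $\beta$-step and $w=(h_0)$. For the inductive step, Lemma 4.2 reaches operation $u$. An allocation is handled by (1), as in the preceding proof. A swap is handled by (2) and Lemmas 4.4 and 4.5, with $T=u$. For the last statement, apply Lemma 4.2 to the final segment. ∎

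### 4.7. Adequacy

We now discharge assumption (∗).

**Proposition 4.7** (Simulation). *Every reduction between closed quiet terms is simulated.*

*Proof.* We use induction on the length of the reduction. The empty reduction is trivial.

A first step that contracts a redex of $\mathsf F$ is simulated, by the properties of the translation listed in Section 4.2. So is a step $\mathsf{nm}(\rho.i)\to i$, because every decoration of $\rho.i$ has first component $i$.

Otherwise the first term is $E[\mathsf{go}(P_0)]$. Since the last term is quiet, the thread returns, and the reduction begins with $E[\mathsf{go}(P_0)]\to^+E[N]$. The subevaluations of this thread are shorter than the whole reduction, so (∗) holds by induction. Lemma 4.6 shows that this initial part is simulated. Indeed, the occurrences with ancestors are those in $E$, which are untouched, and the outer occurrences in $N$.

In every case, the induction hypothesis applies to the rest of the reduction. ∎

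**Lemma 4.8** (Divergence). *If a closed quiet term $M$ has an infinite reduction sequence, then so does $\llbracket M\rrbracket$, under every decoration.*

*Proof.* We show by induction on $n$, for all such $M$ at once, that $\llbracket M\rrbracket$ can take $n$ steps. Let $n>0$.

If $M\to^+N$ for some quiet $N$, apply Proposition 4.7 and then the induction hypothesis to $N$.

Otherwise $M=E[\mathsf{go}(P_0)]$ and the thread never returns. Assumption (∗) holds by Proposition 4.7. If the thread performs infinitely many operations, Lemma 4.6 gives arbitrarily long reductions.

If it does not, it has an infinite segment, whose start the translation reaches in at least one step. Follow this segment as in the proof of Lemma 4.2. If it contains infinitely many of the thread's own $\mathsf{bnd}$ and $\mathsf{ret}$ steps, each is matched by at least one step. Otherwise it ends with the infinite evaluation of a quiet term $M_1$, and the translation reaches a term with $\llbracket M_1\rrbracket$ in evaluation position. The induction hypothesis for $M_1$ supplies $n-1$ further steps. ∎

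*Proof of Theorem 3.3.* A source program is quiet and contains no locations. If it reduces to a value $V$, then its translation reduces to the value $\llbracket V\rrbracket$ by Proposition 4.7. The translation preserves the constructors of sums. Otherwise the program diverges by Lemma 2.2, and its translation diverges by Lemma 4.8. Since evaluation is deterministic, the theorem follows. ∎

## 5. Purity of State Threads

The implementation leaves the pure part of a program unchanged. This turns adequacy into full abstraction.

**Theorem 5.1** (Full abstraction). *Under both call-by-value and call-by-name:*

1. *For terms $M,N$ of $\mathsf{F_{ST}}$, if $\llbracket M\rrbracket\simeq_{\mathsf F}\llbracket N\rrbracket$ then $M\simeq_{\mathsf{ST}}N$.*
2. *For terms $M,N$ of $\mathsf F$, we have $M\simeq_{\mathsf F}N$ if and only if $M\simeq_{\mathsf{ST}}N$.*
3. *If $\Gamma\vdash M:A$ in $\mathsf{F_{ST}}$, and $\Gamma$ and $A$ mention neither $\mathsf{ST}$ nor $\mathsf{Ref}$, then $M$ is $\simeq_{\mathsf{ST}}$-equivalent to the pure term $\llbracket M\rrbracket$.*

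*Proof.* If $C$ is an $\mathsf{F_{ST}}$-context for $M$, then $\llbracket C\rrbracket$ is an $\mathsf F$-context for $\llbracket M\rrbracket$, by the argument of Proposition 3.2. Moreover $\llbracket C[M]\rrbracket=\llbracket C\rrbracket[\llbracket M\rrbracket]$. By Theorem 3.3, $C[M]$ terminates exactly when $\llbracket C\rrbracket[\llbracket M\rrbracket]$ does. This proves (1).

For (2), use (1) and the fact that the translation fixes pure terms. The converse holds because every $\mathsf F$-context is an $\mathsf{F_{ST}}$-context.

For (3), the terms $M$ and $\llbracket M\rrbracket$ have the same typing and the same translation, so (1) applies. ∎

Part (1) also transfers laws to terms that use state. For instance, under call-by-name, $(\lambda x.M)\,N\simeq_{\mathsf{ST}}M[N/x]$ holds even if $N$ runs state threads. The reason is that the translation commutes with substitution and the law holds in $\mathsf F$.

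**Remark 5.2** (General references). Moggi's monadic translation [7] embeds call-by-value System F with recursive types and ML-style references into $\mathsf{F_{ST}}$, running the whole program as one thread. Composing it with Figure 2 gives a type-preserving translation into $\mathsf F$ that preserves and reflects termination. This translation needs neither higher nor recursive kinds.

**Remark 5.3** (Cost). A search with target $t$ branches in two at no more than $t$ successive times, and at each it starts at most two searches with smaller targets. One operation at time $t$ therefore replays at most $2^{O(t^2)}$ segments.

## 6. Conclusion

We have shown that strict state threads with higher-order store are definable in System F with recursive types, and hence preserve all of its contextual equivalences. Three points are central:

- The recursive equation behind higher-order store can be solved for each cell separately, so that the heap needs no type (Section 3.1).
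- Replaying for values alone is not enough, because replays create copies of references. One must also replay for continuations (Example 3.1).
- These two kinds of replay suffice, because every use of a location has a single trail back to its allocation (Lemma 4.5).

The closest earlier result is that of Jacobs, Devriese and Timany [4]. They emulate the heap by code that is semantically, but not syntactically, well typed, and their theorem concerns a simply typed call-by-value language. Our emulation is syntactically typed, which is why polymorphism causes no further work. Their proof is mechanized, and ours is not.

Recursive worlds for references are due to Birkedal, Støvring and Thamsborg [2], and their use with recursive assertions about stored code comes from [11]. Pottier [10] expresses such worlds in a type system with recursive kinds and obtains a store-passing translation. Sterling, Gratzer and Birkedal [12] interpret general store in an impredicative guarded type theory. In all of these a world describes the whole store. Our worlds occur only in the proof and list only handlers.

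Recomputing a result by replaying a logged execution is a known technique. Koppel, Scherer and Solar-Lezama [5] use it to implement delimited control from state and exceptions. We go in the opposite direction, from continuations to typed state, and the search over trails is what makes this possible.

The result has limits. It does not cover the lazy state threads of [6], in which a result may be demanded before earlier effects have run, nor value recursion (`fixST`). Both conflict with our use of continuations. We model non-strict evaluation by call-by-name and say nothing about sharing. Finally, we do not know whether ST has a pure, well-typed implementation with polynomial overhead.

## Appendix A. Proof of Safety

We prove Lemma 2.2 by preservation and progress. Add region names as type constants. A store typing $\Sigma$ assigns closed types to finitely many locations, and $\rho.i$ has type $\mathsf{Ref}\ \rho\ \Sigma(\rho.i)$. The run-time forms are typed like the corresponding constants.

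The empty stack leads from $B$ to $B$ in region $\rho$. The stack $Q::K$ leads from $A$ to $B$ if $Q:A\to\mathsf{ST}\ \rho\ A'$ and $K$ leads from $A'$ to $B$. A thread $\rho\langle u,H,K,M\rangle$ has type $B$ if:

- $M:\mathsf{ST}\ \rho\ A$, and $K$ leads from $A$ to $B$ in region $\rho$;
- $H$ is defined exactly on those $i$ with $\rho.i\in\mathrm{dom}\,\Sigma$, and all such $i$ are less than $u$;
- $H(i)$ has type $\Sigma(\rho.i)?$ for each such $i$.

Running threads occur only in evaluation position, so they are never copied. Since region names are fresh, each region has at most one running thread.

*Preservation.* The steps of $\mathsf F$ are handled by the usual substitution lemmas. For $\mathsf{go}(P)$, instantiate the type of $P$ with the new region. An allocation extends $\Sigma$ by a closed type, since evaluation does not go under $\Lambda$. This affects the heap condition of no other thread. The entries of a finished thread remain in $\Sigma$. The remaining rules preserve types directly.

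*Progress.* A closed value of type $\mathsf{ST}\ \rho\ A$ is one of the four action forms. A closed value of type $\mathsf{Ref}\ \rho\ A$ is a location $\rho.i$ in the domain of $\Sigma$. A swap in the thread of region $\rho$ therefore acts on a location of that region, and finds the cell in its heap. All other cases are as for $\mathsf F$. ∎
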